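# The exact price of layer-wise positivity in multi-layer stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community estimation from $L$ sparse networks that share a community structure but have arbitrary, unknown connectivity matrices. Let $d$ bound the expected degrees in each layer, and let $\mu$ be the signal strength per layer. Positive definite layers can simply be added, which succeeds above the Kesten–Stigum threshold $L\mu^2/d=1$. We show that without positivity the critical threshold is $2\sqrt{L-1}\,\mu^2/d=1$, where $2\sqrt{L-1}$ is the spectral radius of the $L$-regular tree. Above it, a polynomial-time spectral method weakly recovers every direction of the community subspace, for up to $n^{1/10}$ communities. Below it, there are models with $K$ communities in which no polynomial of degree $K^c$ does so. Both results hold for every $L\ge2$ at bounded degree, with no loss in logarithms or constants.

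## 1 Introduction

A multi-layer network consists of several graphs on one set of nodes, such as gene co-expression networks at different stages of development. In the multi-layer stochastic block model (SBM), the layers share a partition of the nodes into communities, and each layer has its own matrix of connection probabilities. The central question is how much sparser the layers may become as their number $L$ grows.

The answer depends on what is known about the layers. Let $n$ be the number of nodes and $\rho$ the edge density. If every connectivity matrix is positive definite, signal adds up across layers, and the relevant quantity is $Ln\rho$ (Bhattacharyya and Chatterjee, 2018; Paul and Chen, 2020). Without this layer-wise positivity, the signals can cancel. Lei and Lin (2023) avoided cancellation by summing squared adjacency matrices with the diagonal removed, and proved consistency when $L^{1/2}n\rho\gg\log^{1/2}(L+n)$. They asked for the critical threshold under generally structured layers, and in particular whether the loss of $L^{1/2}$ is necessary.

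Lei, Zhang and Zhu (2024) gave a partial answer. In a two-community model they obtained a low-degree lower bound for detection when $L^{1/2}n\rho\lesssim(\log n)^{-1.4}$. For the related problem of long matrix completion, Stephan and Zhu (2024) removed the logarithm from the upper bound using a non-backtracking operator. Exact thresholds are known for one layer (Massoulié, 2014; Mossel, Neeman and Sly, 2015, 2018) and for finitely many two-community layers (Gong, Huang and Li, 2026). To our knowledge, no exact threshold was known when the connectivity matrices are arbitrary and too large to search over.

The first main contribution of this paper is a method that aggregates the layers along a tree, described in Section 2. The sum of squares is its depth-one case. A deeper tree improves the coefficient in the threshold from $\sqrt L$ to $2\sqrt{L-1}$, a factor of nearly two for large $L$. The method needs neither positivity nor equal degrees or community sizes. Its analysis adapts the self-avoiding walks of Massoulié (2014) to matrix weights. Matrix-weighted walks were used for models with known parameters by Liu, Mohanty and Raghavendra (2021).

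The second contribution is a matching lower bound for low-degree polynomials, the standard evidence for computational hardness in such problems (Hopkins and Steurer, 2017; Schramm and Wein, 2022). Together, the two results show that dropping positivity replaces $L$ by exactly $2\sqrt{L-1}$. The least favorable models are random 2-lifts of a graph of large girth. Such lifts were studied for the construction of expanders by Bilu and Linial (2006) and Mohanty, O'Donnell and Paredes (2020), and our counting argument builds on the latter. We also use the dual-certificate method of Sohn and Wein (2025).

## 2 Community Estimation in Multi-Layer SBM

Let $\Theta\in\{0,1\}^{n\times K}$ be a membership matrix and let $B_1,\dots,B_L\in[0,1]^{K\times K}$ be symmetric. Put $P_\ell=\Theta B_\ell\Theta^T$. We observe symmetric matrices $A_1,\dots,A_L$ with zero diagonal and independent entries
$$
A_{\ell,ij}\sim{\rm Bernoulli}(P_{\ell,ij}),\qquad i<j,\quad 1\le \ell\le L .
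$$
The number $K$ is known and may grow with $n$. Both $\Theta$ and the $B_\ell$ are unknown. We write $\mathcal U$ for the column space of $\Theta$.

At bounded degree a positive fraction of the nodes is isolated, so consistent estimation is impossible. We ask instead for an estimate of the projector onto $\mathcal U$ that sees every direction of $\mathcal U$.

**Definition 1.** An estimator $\hat H\in\mathbb R^{n\times n}$ achieves *weak recovery* with constant $c>0$ if
$$
\mathbb E\|\hat H\|_F^2\le K\qquad\text{and}\qquad \mathbb E\,[v^T\hat Hv]\ge c\|v\|^2\quad\text{for all }v\in\mathcal U .
$$

The true projector has $c=1$. Taking $v$ to be the difference of two community indicators shows that the definition requires nontrivial information about every pair of communities.

### 2.1 From sums of squares to patterns

A *pattern* is a collection of symmetric matrices $a_1,\dots,a_L\in\{0,1\}^{Q\times Q}$, each with at most one nonzero entry per row, together with a root $o\in\{1,\dots,Q\}$. Equivalently, it is a rooted graph, possibly with loops, whose edges are properly colored by the layers.

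A *path* of length $t$ is a sequence $\pi=(i_0,\ell_1,i_1,\dots,\ell_t,i_t)$ of layers and distinct nodes. Put $a_\pi=a_{\ell_1}\cdots a_{\ell_t}$ and $A_\pi=\prod_s A_{\ell_s,i_{s-1}i_s}$. Define the symmetric $Qn\times Qn$ matrices
$$
W_t=\sum_{|\pi|=t}A_\pi\; a_\pi\otimes e_{i_0}e_{i_t}^T,\qquad \mathcal M=\sum_{\ell=1}^L a_\ell\otimes P_\ell ,\tag{1}
$$
with $W_0=I$. Thus $W_t$ counts the paths whose sequence of layers can be followed in the pattern, and $\mathcal M^t$ is its population counterpart.

For one vertex with $L$ loops, $W_1=\sum_\ell A_\ell$. For a star with $L$ leaves, the root block of $W_2$ is $\sum_\ell A_\ell^2$ with its diagonal removed, which is the matrix of Lei and Lin.

### 2.2 The advantage of a deep tree

Here is the intuition. Let $r=\|\sum_\ell a_\ell\|$. If expected degrees are at most $d$, the noise in $W_t$ grows by a factor $\sqrt{dr}$ per step. If each $P_\ell$ has singular values $\mu$ on $\mathcal U$ and nothing cancels, the signal grows by $\mu r$. The signal then dominates when $r\mu^2/d>1$.

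Loops give $r=L$, but they permit cancellation. On a tree, the signs of the layers can be absorbed by a change of basis at each vertex, so nothing cancels. The star has $r=\sqrt L$, while large balls in the $L$-regular tree have $r$ close to $2\sqrt{L-1}$ (Kesten, 1959).

### 2.3 Tree-aggregated spectral clustering

The method has two tuning parameters, a depth $h$ and a path length $k$.

1. Take as the pattern the ball of radius $h$ about a vertex $o$ in the properly edge-colored $L$-regular tree.
2. Compute $W_k$ by listing the paths of length $k$ in the observed network.
3. Compute orthonormal eigenvectors for the $KQ$ eigenvalues of $W_k$ of largest absolute value. Let $\hat U\in\mathbb R^{n\times KQ}$ consist of their rows in the root block.

The rows of $\hat U$ form the spectral embedding, and we set $\hat H=Q^{-1/2}\hat U\hat U^T$. Since $\|\hat U\|\le1$, we always have $\|\hat H\|_F^2\le K$.

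## 3 The critical threshold for weak recovery

Fix $L\ge2$ and $0<\mu<d$.

**Assumption 1.**

(a) Every community has at least $n^{9/10}$ nodes.

(b) Every row sum of every $P_\ell$ is at most $d$.

(c) For every $\ell$ and every $v\in\mathcal U$, $\ \sum_{m\ne\ell}\|P_mv\|^2\ge(L-1)\mu^2\|v\|^2$.

Part (c) is Lei and Lin's condition on the smallest eigenvalue of $\sum_\ell B_\ell^2$, with an explicit constant and one layer left out. Individual layers may be indefinite or singular. Define
$$
\gamma=\frac{2\sqrt{L-1}\,\mu^2}{d}.
$$
For a fixed number of balanced communities with constant relative separation, $\gamma$ is of order $L^{1/2}n\rho$.

**Example 1** (Layers that match communities). Take equal community sizes and $B_\ell=\frac dn\{(1-\lambda)\mathbf 1\mathbf 1^T+\lambda KR_\ell\}$, where $R_\ell$ is any symmetric permutation matrix. Parts (b) and (c) hold with $\mu=d\lambda$, and the layers are positive when all $R_\ell=I$. For $L=10$, the condition $\gamma>1$ reads $d\lambda^2>1/6$. The star requires $d\lambda^2>1/\sqrt{10}$ in our analysis, and positive layers require $d\lambda^2>1/10$.

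**Theorem 1.** *Suppose $\gamma>1$. There are positive constants $h,c_0,c$, depending only on $(L,d,\mu)$, such that for all large $n$ the estimator of Section 2.3 with $k=\lfloor c_0\log n\rfloor$ achieves weak recovery with constant $c$ in every model satisfying Assumption 1. Its expected running time is polynomial in $n$.*

The embedding can be rounded to a split of the nodes that treats the communities differently, as in the notion of detection of Abbe and Sandon (2018).

**Corollary 2.** *In Theorem 1, suppose also that the communities $C_1,\dots,C_K$ have sizes in $[n/(\kappa K),\kappa n/K]$. For each $\epsilon>0$ there are a constant $c'>0$ and a randomized polynomial-time algorithm returning $S\subset\{1,\dots,n\}$ such that*
$$
\mathbb E\left|\frac{|S\cap C_a|}{|C_a|}-\frac{|S\cap C_b|}{|C_b|}\right|\ge c'
$$
*for all $a\ne b$ outside a set of fewer than $\epsilon K$ communities.*

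The next theorem shows that low-degree polynomials cannot improve the constant in $\gamma$.

**Theorem 3.** *Suppose $\gamma<1$. There are positive constants $c,K_0$, depending only on $(L,d,\mu)$, with the following property. Let $K$ be a multiple of $8$ that divides $n$, with $K_0\le K\le n^{1/10}/2$. Then there are a prior on $(\Theta,B_1,\dots,B_L)$ and a grouping of the communities into $K/2$ pairs such that:*

*(i) Assumption 1 holds with probability at least $1-\exp(-n^{1/4})$.*

*(ii) Let $v_b\in\mathcal U$ be the difference of the two indicator vectors in pair $b$, scaled to unit length. If the entries of $\hat H$ are polynomials in $(A_1,\dots,A_L)$ of degree at most $K^c$, and $\mathbb E\|\hat H\|_F^2\le K$, then*
$$
\frac2K\sum_b\mathbb E\,[v_b^T\hat Hv_b]\le 3n^{-1/9}.\tag{2}
$$
*Here expectations include the prior.*

When $\gamma>1$, Theorem 1 keeps the left side of (2) bounded away from zero under every prior satisfying (i). The two theorems therefore concern the same criterion and meet at $\gamma=1$. With $K\asymp n^{1/10}$, the excluded degree is a power of $n$. A large enough power of $\log n$ for $K$ already excludes degree $\log^2n$.

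The remarks below follow from Proposition 4 in the next section, which applies to any pattern.

**Remark 1** (Positive layers). Suppose (c) is replaced by $\sum_\ell v^TP_\ell v\ge L\mu\|v\|^2$ on $\mathcal U$. The one-vertex pattern then gives weak recovery when $L\mu^2/d>1$. This is the Kesten–Stigum threshold, which is sharp for two communities. So the price of dropping positivity is the factor $L/(2\sqrt{L-1})$. It equals one for $L=2$ and exceeds one for all $L\ge3$.

**Remark 2** (The sum of squares). For the star, $r=\sqrt L$, and (c) gives $\|\mathcal M(e_o\otimes v)\|^2\ge L\mu^2\|v\|^2$. This yields weak recovery when $\sqrt L\,\mu^2/d>1$.

**Remark 3** (Relations among the layers). Let $\Gamma$ be a known group generated by involutions $g_1,\dots,g_L$. Suppose that $P_\ell=\mu U_{g_\ell}$ on an invariant subspace $\mathcal V\subset\mathcal U$, for an unknown orthogonal representation $U$ of $\Gamma$. Use a ball in the Cayley graph as the pattern, with Perron vector $\varphi$ and eigenvalue $r$. For $v\in\mathcal V$, the vector $\sum_g\varphi(g)e_g\otimes U_gv$ is an eigenvector of $\mathcal M$ with eigenvalue $\mu r$. Hence every direction of $\mathcal V$ is weakly recovered when $r\mu^2/d>1$. By Kesten's amenability criterion, $r$ tends to $L$ as the ball grows exactly when $\Gamma$ is amenable. In that case no price is paid.

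## 4 Bounds for Walks and Polynomials

### 4.1 Self-avoiding walks with matrix weights

The first result says that the embedding captures the part of $\mathcal M$ lying above the noise level.

**Proposition 4.** *Fix a pattern and a number $r$ with $\|\sum_\ell a_\ell\|\le r\le L$. Suppose $\sigma:=\sqrt{dr}\ge1$, and fix $\sigma_1>\sigma$. Let $E$ be the spectral projector of $\mathcal M$ for eigenvalues of absolute value at least $\sigma_1$. Take $k=\lfloor\log n/(100\log C_0)\rfloor$ with $C_0=2Ld+400$. Then, uniformly over models satisfying Assumption 1(a),(b) and unit vectors $v\in\mathcal U$,*
$$
\mathbb E\|\hat U^Tv\|^2\ \ge\ \frac{1-\sigma^2/\sigma_1^2}{Q}\,\|E(e_o\otimes v)\|^2-o(1).
$$

### 4.2 The spectrum of the regular tree

Part (a) of the next lemma is classical. Part (b) is a bound of Alon–Boppana type (Nilli, 1991). It holds for every direction $v$, even though the $P_\ell$ need not commute.

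**Lemma 5.** *(a) Every ball in the $L$-regular tree has largest eigenvalue at most $2\sqrt{L-1}$. The number of walks of length $j$ between two vertices of the tree at distance $t$ is at most $(2\sqrt{L-1})^j(L-1)^{-t/2}$.*

*(b) Let $0<\sigma_1<2\mu\sqrt{L-1}$. There are $h$ and $c>0$ such that, for the ball of radius $h$ and under Assumption 1(b),(c), $\|E(e_o\otimes v)\|^2\ge c$ for every unit $v\in\mathcal U$.*

### 4.3 Low-degree polynomials of sparse Bernoulli variables

Let $Z$ be a latent variable and $x$ a bounded function of $Z$. Given $Z$, let the $A_e$ be independent Bernoulli variables with means $p_e=p_e(Z)\in(0,1/2]$. For a set $\beta$ of indices, put $p^\beta=\prod_{e\in\beta}p_e$, and define
$$
\phi(\beta)=\frac{\mathbb E[x\,p^\beta]}{\mathbb E[p^\beta]},\qquad u_\alpha=\sum_{\beta\subseteq\alpha}(-1)^{|\alpha\setminus\beta|}\phi(\beta).
$$
Thus $\phi(\beta)$ is the posterior mean of $x$ given only that the edges in $\beta$ are present. The following is an explicit certificate in the sense of Sohn and Wein (2025). It loses no constant factor per edge, which is essential for an exact threshold.

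**Lemma 6.** *For every polynomial $f$ of degree at most $D$,*
$$
\big(\mathbb E[xf(A)]\big)^2\le \mathbb E[f(A)^2]\sum_{|\alpha|\le D}u_\alpha^2\;\mathbb E\prod_{e\in\alpha}\frac{p_e}{1-p_e}.
$$

We bound the sum by counting families of walks.

**Lemma 7.** *For each $\eta\in(0,1)$ there are $c_1,C>0$ with the following property. Let $G$ be an $L$-regular graph of girth at least $g\ge4$, let $o$ be a vertex, and let $D\ge1$ satisfy $\log(D+1)\le c_1g$. Fix $m\ge1$ and lengths $t_1,\dots,t_m\ge0$ with sum $t\le D$. Consider ordered families of non-backtracking walks of these lengths such that*

- *their union is connected and contains $o$, and*
- *each edge of the union is traversed at least twice in total.*

*The number of such families is at most $(CD)^{3m}(1+\eta)^{2t}(L-1)^{t/2}$.*

## 5 Discussion

Theorems 1 and 3 locate the threshold for generally structured layers and identify its constant as the spectral radius of a tree. Three qualifications apply.

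First, Theorem 3 is a theorem about polynomials. Its extension to all polynomial-time algorithms is conjectural, and we have not determined the threshold for estimators with unlimited computation.

Second, the lower bound needs a large number of communities. When $K$ and $L$ are both fixed, the connectivity matrices can be searched over, and this barrier should not be expected. When $K$ is fixed and $L$ grows, the model resembles planted XOR, where running time can be traded continuously for signal (Wein, El Alaoui and Moore, 2019; Schmidhuber and Hastings, 2026). Many communities rule out such a trade-off among polynomials of degree up to $K^c$.

Third, our constants depend on $L$, and the pattern grows as $\gamma\downarrow1$. It would be useful to have a version in which $L$ grows quickly with $n$, where weak recovery might be refined to consistent recovery at the same threshold. For layers with unequal parameters $(d_\ell,\mu_\ell)$, we conjecture that $\gamma$ should be replaced by the spectral radius of the tree with edge weights $\mu_\ell^2/d_\ell$.

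## References

Abbe, E. and Sandon, C. (2018). Proof of the achievability conjectures for the general stochastic block model. *Comm. Pure Appl. Math.* 71.

Alon, N., Hoory, S. and Linial, N. (2002). The Moore bound for irregular graphs. *Graphs Combin.* 18.

Bhattacharyya, S. and Chatterjee, S. (2018). Spectral clustering for multiple sparse networks: I. Preprint.

Bilu, Y. and Linial, N. (2006). Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica* 26.

Erdős, P. and Sachs, H. (1963). Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle* 12.

Gong, S., Huang, D. and Li, Z. (2026). Fundamental limits of community detection in contextual multi-layer stochastic block models. arXiv:2602.08173.

Hopkins, S. and Steurer, D. (2017). Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS*.

Kesten, H. (1959). Symmetric random walks on groups. *Trans. Amer. Math. Soc.* 92; and Full Banach mean values on countable groups. *Math. Scand.* 7.

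Lei, J. and Lin, K. Z. (2023). Bias-adjusted spectral clustering in multi-layer stochastic block models. *J. Amer. Statist. Assoc.* 118.

Lei, J., Zhang, A. R. and Zhu, Z. (2024). Computational and statistical thresholds in multi-layer stochastic block models. *Ann. Statist.* 52.

Liu, S., Mohanty, S. and Raghavendra, P. (2021). On statistical inference when fixed points of belief propagation are unstable. *FOCS*.

Massoulié, L. (2014). Community detection thresholds and the weak Ramanujan property. *STOC*.

Mohanty, S., O'Donnell, R. and Paredes, P. (2020). Explicit near-Ramanujan graphs of every degree. *STOC*.

Mossel, E., Neeman, J. and Sly, A. (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.

Mossel, E., Neeman, J. and Sly, A. (2018). A proof of the block model threshold conjecture. *Combinatorica* 38.

Nilli, A. (1991). On the second eigenvalue of a graph. *Discrete Math.* 91.

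Paul, S. and Chen, Y. (2020). Spectral and matrix factorization methods for consistent community detection in multi-layer networks. *Ann. Statist.* 48.

Schmidhuber, A. and Hastings, M. B. (2026). The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.

Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.

Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.

Stephan, L. and Zhu, Y. (2024). A non-backtracking method for long matrix and tensor completion. *COLT*.

Wein, A. S., El Alaoui, A. and Moore, C. (2019). The Kikuchi hierarchy and tensor PCA. *FOCS*.

## Appendix A. Proof of Proposition 4

**Notation.** Constants $C$ depend only on the fixed parameters. "With high probability" means with probability $1-o(1)$, uniformly over the models. An *edge* is a pair of distinct nodes together with a layer.

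Let $X_\ell=A_\ell-P_\ell$. Define $X_\pi$, $P_\pi$ and $(A+P)_\pi$ as products along the path $\pi$. Let $\Delta_t$ be the matrix $W_t$ with $X_\pi$ in place of $A_\pi$, so $\Delta_0=I$. Let $\Pi$ be the projector onto $\mathbb R^Q\otimes\mathcal U$. For $\Phi\in\mathbb R^Q\otimes\mathbb R^n$, write $\Phi(i)\in\mathbb R^Q$ for its part at node $i$.

We have $\mathcal M=\Pi\mathcal M\Pi$, $\|\mathcal M\|\le Ld$, and $\sigma^{2k}\le(Ld)^k\le C_0^k\le n^{1/100}$. Assumption 1(a),(b) gives $K\le n^{1/10}$ and $p_*:=\max P_{\ell,ij}\le dn^{-9/10}$. Each product $a_{\ell_1}\cdots a_{\ell_t}$ is a $0/1$ matrix of norm at most one, and
$$
\#\{(\ell_1,\dots,\ell_t):a_{\ell_1}\cdots a_{\ell_t}\ne0\}\le \mathbf 1^T\Big(\sum_\ell a_\ell\Big)^t\mathbf 1\le Qr^t. \tag{3}
$$

**Step 1: Path counts.** Let $Y_{i,t}$ be the sum of $(A+P)_\pi$ over paths of length $t$ from $i$, and let $Y=\max_{i,\,t\le k}Y_{i,t}\ge1$.

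Expand $Y_{i,t}^{100}$ as a sum over 100 paths, and use $\mathbb E(A_e+P_e)^j\le2^jP_e$. Reveal the steps one at a time. A step either reuses one of at most 200 edges at the current node, at a cost of 2 each, or uses a new edge, at a total cost of at most $2Ld$. Hence $\mathbb EY_{i,t}^{100}\le C_0^{100t}\le n$. By Markov's inequality and a union bound, with high probability
$$
Y\le n^{1/25}. \tag{4}
$$
Bounding row sums gives $\|W_t\|\le Y$ and $\|\Delta_t\|\le Y$ for $t\le k$.

**Step 2: Centered walks.** Distinct paths from the same node have distinct edge sets, so their variables $X_\pi$ are orthogonal. Also $\mathbb EX_\pi^2\le P_\pi$. Summing over each path from its last node and using (3), we get, for non-random $\Phi_0,\dots,\Phi_k$,
$$
\mathbb E\Big\|\sum_{s=0}^k\Delta_s\Phi_s\Big\|^2\le Q\sum_{s=0}^k\sigma^{2s}\|\Phi_s\|^2. \tag{5}
$$

Now let $\Psi,\Phi$ be unit vectors in the range of $\Pi$, and let $s\ge1$. Each edge set arises from two paths, and $\|\Psi(i)\|^2\le n^{-9/10}$. The same calculation gives $\mathbb E\langle\Psi,\Delta_s\Phi\rangle^2\le2Q\sigma^{2s}n^{-9/10}$. Summing over an orthonormal basis yields $\mathbb E\|\Pi\Delta_s\Pi\|_F^2\le Cn^{-0.69}$. So with high probability
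$$
\|\Pi\Delta_s\Pi\|\le n^{-0.3},\qquad 1\le s\le k. \tag{6}
$$

We next show that, for each fixed integer $q\ge1$, with high probability
$$
\|\Delta_t\|\le n^{1/q}\sigma^t,\qquad 0\le t\le k. \tag{7}
$$
For $t\ge1$, expand ${\rm tr}\,\Delta_t^{2q}$ as a sum over closed walks made of $2q$ paths of length $t$. A term has nonzero expectation only if each path has $a_\pi\ne0$ and each edge used is used at least twice. Its expectation is then at most $Q\prod_eP_e$ in absolute value, where the product is over the distinct edges. There are at most $qt$ of these.

Call an edge a *tree edge* if its first traversal reaches a new node, and let $y$ be the number of other edges. A path uses each edge at most once, so the non-tree edges cut it into at most $y+1$ pieces. Each piece follows old tree edges and then makes a run through new nodes; either part may be empty. Indeed, a path cannot leave a new node along an old edge.

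Label the nodes in order of appearance. For each piece, record:

- the end of its old part, which determines that part;
- the length of its new run;
- the end and the layer of the following non-tree step, if there is one.

There are at most $\Lambda^{2q(y+1)}$ such records, where $\Lambda=2L(2qk+1)^3$. Given the record, it remains to choose the first node and the nodes and layers of the new runs. By (3), a run of length $s$ contributes at most $Qr^sd^s=Q\sigma^{2s}$. Each non-tree edge contributes at most $p_*$. Since $\sigma\ge1$,
$$
\mathbb E\,{\rm tr}\,\Delta_t^{2q}\le Qn\,\sigma^{2qt}\sum_{y\ge0}(Q\Lambda)^{2q(y+1)}p_*^y\le 2Qn(Q\Lambda)^{2q}\sigma^{2qt}
$$
for large $n$. Markov's inequality proves (7).

From now on, work on the event where (4), (6) and (7) hold.

**Step 3: Decomposition.** Telescope $A_\pi$ at the first factor in which $P$ is chosen rather than $X$. This gives
$$
W_t=\Delta_t+\sum_{s=0}^{t-1}\Delta_s\mathcal MW_{t-1-s}-R_t, \tag{8}
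$$
where $R_t$ collects the terms of the sum in which the path from $\Delta_s$ and the path from $W_{t-1-s}$ share a node.

To bound a block row sum of $R_t$, choose $s$, the first path, the shared node, its position in the second path, the two halves of the second path, and the connecting layer. The result is at most $k(k+1)^2LY^3p_*$. Block column sums obey the same bound. By the Schur test, $\|R_t\|\le n^{-0.7}$ for large $n$.

Put $\mathcal E_t=\Pi W_t-\sum_{s=0}^t\mathcal M^{t-s}\Pi\Delta_s$, so that $\mathcal E_0=0$. Multiplying (8) by $\Pi$ gives
$$
\mathcal E_t=\mathcal M\mathcal E_{t-1}+\sum_{s=1}^{t-1}\Pi\Delta_s\Pi\,\mathcal MW_{t-1-s}-\Pi R_t .
$$
By (4) and (6),
$$
\|\mathcal E_t\|\le Ck^2n^{0.01-0.3+0.04}\le n^{-0.2},\qquad t\le k. \tag{9}
$$
Substituting back into (8), we obtain
$$
\Big\|W_k-\Delta_k-\sum_{s+s'<k}\Delta_s\mathcal M^{k-s-s'}\Delta_{s'}\Big\|\le kYLd\,n^{-0.2}+n^{-0.7}\le1. \tag{10}
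$$

**Step 4: Low rank.** Write $\mathcal M=\mathcal M_++\mathcal M_-$, where $\mathcal M_+$ keeps the eigenvalues of absolute value greater than $\sigma$. Non-positive powers of $\mathcal M_+$ are taken on its range. The matrix
$$
F=\sum_{s,s'=0}^k\Delta_s\mathcal M_+^{k-s-s'}\Delta_{s'}=\Big(\sum_s\Delta_s\mathcal M_+^{-s}\Big)\mathcal M_+^k\Big(\sum_s\Delta_s\mathcal M_+^{-s}\Big)^T
$$
has rank at most $KQ$. It differs from the sum in (10) by the terms involving $\mathcal M_-$ and by the terms with $s+s'\ge k$. By (7), each of these has norm at most $n^{2/q}\sigma^k$, and so does $\Delta_k$.

Let $\hat\Pi$ be the projector onto the $KQ$ leading eigenvectors of $W_k$. Then
$$
\|(I-\hat\Pi)W_k\|\le\|W_k-F\|\le3(k+1)^2n^{2/q}\sigma^k=o(\sigma_1^k), \tag{11}
$$
provided that $q$ is fixed with $2/q<\log(\sigma_1/\sigma)/(100\log C_0)$.

**Step 5: Conclusion.** Let $\Psi=e_o\otimes v$ and $w=\|E\Psi\|^2$; we may assume $w>0$. Define
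$$
\Phi=\mathcal M^{-k}E\Psi,\qquad V=\sum_{s=0}^k\Delta_s\mathcal M^{-s}E\Psi ,
$$
with inverses taken on the range of $E$. We have $\|\Phi\|\le\sigma_1^{-k}\le1$.

Transposing the definition of $\mathcal E_k$ and using (9) gives $\|W_k\Phi-V\|\le n^{-0.2}$. Hence $\|(I-\hat\Pi)V\|=o(1)$ by (11). By (6), $\langle\Psi,V\rangle=w+o(1)$. Therefore, with high probability,
$$
\|\hat\Pi\Psi\|\,\|V\|\ge w-o(1).
$$
By (5), $\mathbb E\|V\|^2\le Qw/(1-\sigma^2/\sigma_1^2)$. Taking expectations and applying the Cauchy–Schwarz inequality proves the proposition, because $\|\hat\Pi\Psi\|=\|\hat U^Tv\|$. ∎

## Appendix B. Proofs for tree-aggregated spectral clustering

**Proof of Lemma 5.** (a) Fix an end of the tree. Let $\varphi>0$ be a function that is multiplied by $\sqrt{L-1}$ at each step toward that end. The adjacency operator maps $\varphi$ to $2\sqrt{L-1}\,\varphi$, which bounds the largest eigenvalue of every finite subgraph. It also bounds the number of walks of length $j$ from $u$ to $u'$ by $(2\sqrt{L-1})^j\varphi(u)/\varphi(u')$. Choose the end so that the geodesic from $u$ to $u'$ points toward it.

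(b) Let $T$ be the monic Chebyshev polynomial of degree $h$ for $[-\sigma_1,\sigma_1]$. On that interval, $|T|\le2(\sigma_1/2)^h$. Since $\sigma_1\le Ld$, we also have $|T|\le(2Ld)^h$ on $[-Ld,Ld]$. With $\Psi=e_o\otimes v$, the spectral theorem gives
$$
\|T(\mathcal M)\Psi\|^2\le4(\sigma_1/2)^{2h}+(2Ld)^{2h}\|E\Psi\|^2 .
$$
Only the leading term of $T$ reaches depth $h$ in the tree. At the vertex reached by the colors $\ell_1,\dots,\ell_h$, the component of $T(\mathcal M)\Psi$ is therefore $P_{\ell_h}\cdots P_{\ell_1}v$. Each $P_\ell$ preserves $\mathcal U$, so $h$ applications of Assumption 1(c) give
$$
\|T(\mathcal M)\Psi\|^2\ge\sum_{\ell_1,\dots,\ell_h:\ \ell_s\ne\ell_{s+1}}\|P_{\ell_h}\cdots P_{\ell_1}v\|^2\ge\{(L-1)\mu^2\}^h .
$$
As $(\sigma_1/2)^2<(L-1)\mu^2$, we can choose $h$ with $4(\sigma_1/2)^{2h}\le\frac12\{(L-1)\mu^2\}^h$. The claim follows. ∎

**Proof of Theorem 1.** Take $r=2\sqrt{L-1}$, as Lemma 5(a) permits. Then $\sigma^2=dr\ge\gamma>1$. The condition $\gamma>1$ is equivalent to $\sigma<2\mu\sqrt{L-1}$. Choose $\sigma_1$ between these two numbers, choose $h$ by Lemma 5(b), and apply Proposition 4.

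The expected number of paths of length at most $k$ in the observed network is at most $(k+1)n(Ld)^k$, which is polynomial in $n$. ∎

**Proof of Corollary 2.** Theorem 1 gives $\mathbb E\|\hat U^Tv\|^2\ge c\|v\|^2$ on $\mathcal U$. Since $\|\hat U\|_F^2\le KQ$, fewer than $\epsilon K$ communities have $\mathbb E\sum_{i\in C_a}\|\hat U_{i\cdot}\|^2>Q/\epsilon$. Exclude them.

Let $y=\sqrt{n/K}\,\hat U\zeta$ for a standard Gaussian vector $\zeta$, and let $\bar y_a$ be its average on $C_a$. Take $v=\mathbf 1_{C_a}/|C_a|-\mathbf 1_{C_b}/|C_b|$, so that $\|v\|^2\ge2K/(\kappa n)$. Since $\|\hat U\|\le1$,
$$
\mathbb E|\bar y_a-\bar y_b|=\sqrt{\frac{2n}{\pi K}}\;\mathbb E\|\hat U^Tv\|\ge\frac{2c}{\sqrt{\pi\kappa}} .
$$
Truncating the entries of $y$ to $[-M,M]$ changes $\bar y_a$ by at most $\kappa Q/(\epsilon M)$ in expected absolute value. Choose the constant $M$ so large that half of the displayed bound survives truncation. Put node $i$ in $S$ with probability $1/2+\tilde y_i/(2M)$, where $\tilde y$ is the truncated vector. Jensen's inequality gives the claim. ∎

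## Appendix C. Proofs for the lower bound

**Proof of Lemma 6.** Define
$$
U=\sum_{|\alpha|\le D}u_\alpha\prod_{e\in\alpha}\frac{A_e-p_e}{1-p_e}.
$$
Given $Z$, the product indexed by $\alpha$, multiplied by $A^\beta=\prod_{e\in\beta}A_e$, has mean $p^\beta$ if $\alpha\subseteq\beta$ and mean zero otherwise. So for $|\beta|\le D$, Möbius inversion gives
$$
\mathbb E[UA^\beta]=\mathbb E[p^\beta]\sum_{\alpha\subseteq\beta}u_\alpha=\mathbb E[p^\beta]\phi(\beta)=\mathbb E[xA^\beta].
$$
Thus $\mathbb E[xf]=\mathbb E[Uf]$. The products in $U$ are orthogonal given $Z$, so $\mathbb EU^2$ equals the sum in the lemma. Apply the Cauchy–Schwarz inequality. ∎

**Proof of Lemma 7.** Take $c_1\le1/4$. Let $G_0$ be the union of the walks. It has $e\le t/2$ edges and at most $D+1$ vertices. It has at most $2m$ vertices of degree one, since each of these is an end of a walk.

Let $\nu$ be the cycle rank of $G_0$. By Alon, Hoory and Linial (2002), a graph with average degree $\bar d\ge2$ and girth at least $g$ has at least $(\bar d-1)^{g/2-1}$ vertices. If $\nu\ge1$, then $G_0$ has $n_0\le t$ vertices and $\bar d-1=1+2(\nu-1)/n_0$. It follows in all cases that
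$$
\nu\le1+4t(\log D)/g .
$$

Take a spanning tree of $G_0$, and attach each remaining edge to it as a pendant edge. The result lifts to a subtree of the universal cover of $G$, rooted at $o$, and this subtree determines $G_0$. It has $e$ edges and at most $j=2m+2+8t(\log D)/g$ leaves.

For $e\ge1$, the number of rooted plane trees with $e$ edges and $i$ leaves is the Narayana number $\frac1e\binom ei\binom e{i-1}$. Each has at most $4(L-1)^e$ rooted embeddings in the $L$-regular tree. Using $\sum_{i\le j}\binom ei\le\eta^{-j}(1+\eta)^e$ and summing over $e$, the number of possible graphs $G_0$ is at most
$$
4(D+1)\,\eta^{-2j}(1+\eta)^t(L-1)^{t/2}.
$$

A non-backtracking walk of length less than $g/2$ is determined by its ends. Given $G_0$, each walk is therefore determined by its ends and its positions at multiples of $\lfloor(g-1)/2\rfloor\ge g/4$. This leaves at most $(D+1)^{2m+4t/g}$ choices.

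Finally, choose $c_1$ so small that $(D+1)^{4t/g}\eta^{-16t(\log D)/g}\le(1+\eta)^t$. Multiplying the two counts proves the lemma. ∎

**Proof of Theorem 3.**

**Step 1: The prior.** Put $J=K/2$ and $N=n/J\ge4n^{9/10}$.

Erdős and Sachs (1963) showed that $L$-regular graphs with girth at least a constant times the logarithm of their order exist for every large even order. Take such a graph on $K/4$ vertices, and let $G$ be its bipartite double cover. Then $G$ has $J$ vertices and girth at least $g$, where $g\ge c_2\log K$ and $c_2=c_2(L)>0$. By König's theorem, it has a proper edge coloring with $L$ colors.

Choose $\mu<\mu'<d'<d$ such that, with $\lambda=\mu'/d'$,
$$
\gamma':=2\sqrt{L-1}\,d'\lambda^2<1 .
$$
Assign $N$ nodes to each vertex of $G$ in a fixed way, and let $b_i$ be the vertex of node $i$. Give each node $i$ a sign $s_i$ and each edge $f$ of $G$ a sign $\xi_f$, all independent and uniform. The community of node $i$ is $(b_i,s_i)$. Set
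$$
P_{\ell,ij}=\frac{d'}N\,(1+\lambda\,\xi_fs_is_j)\quad\text{if }f=\{b_i,b_j\}\text{ is an edge of color }\ell,
$$
and $P_{\ell,ij}=0$ otherwise. Pair the communities $(b,+)$ and $(b,-)$.

By Hoeffding's inequality, all community sizes lie within $N^{2/3}/2$ of $N/2$, except with probability at most $K\exp(-N^{1/3}/2)\le\exp(-n^{1/4})$. On this event, Assumption 1(a) holds, and row sums are at most $d'(1+N^{-1/3})$.

In the basis of normalized community indicators, $P_\ell$ acts on $\mathcal U$ as a block permutation matrix. Its $2\times2$ blocks are within $O(N^{-1/3})$ of
$$
\frac{d'}2\begin{pmatrix}1+\lambda\xi_f&1-\lambda\xi_f\\1-\lambda\xi_f&1+\lambda\xi_f\end{pmatrix},
$$
whose singular values are $d'$ and $\mu'$. This proves (i) when $K_0$ is large.

For (ii), consider any two distinct nodes assigned to the same vertex $o$, and call them 1 and 2. Let $x=s_1s_2$ and $D=\lfloor K^c\rfloor$. We apply Lemma 6 to the pairs of nodes lying over edges of $G$, since all other entries of the data are zero. The main task is to prove
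$$
\sum_{|\alpha|\le D}u_\alpha^2\,\mathbb E[p^\alpha]\le\tfrac12N^{-1/4}. \tag{12}
$$

**Step 2: The size of $u_\alpha$.** View $\alpha$ as a simple graph on the nodes. If it misses node 1, then $u_\alpha=0$. Suppose it has a leaf other than 1 or 2. Averaging over that leaf's sign shows that $\phi(\beta)$ does not depend on whether $\beta$ contains the leaf's edge, so again $u_\alpha=0$. Exclude these cases.

Call a component of $\alpha$ a *free cycle* if it is a cycle avoiding 1 and 2. Cut $\alpha$ at nodes 1 and 2, at all nodes of degree at least three, and at one node of each free cycle. This gives $m$ *segments*, of lengths $k_1,\dots,k_m$. Say $m_0$ of them are free cycles, and put $m_1=m-m_0\ge1$.

Let $z_j$ be the product of $\xi_{\{b_i,b_{i'}\}}s_is_{i'}$ over the edges $\{i,i'\}$ of segment $j$. In $p^\beta$, drop the factor $(d'/N)^{|\beta|}$ and average over the signs of the interior nodes of that segment. The segment then contributes $1+\lambda^{k_j}z_j$ if $\beta$ contains all of it, and $1$ otherwise. In particular,
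$$
\mathbb E[p^\alpha]\le2^m(d'/N)^{|\alpha|}. \tag{13}
$$
The signs $(-1)^{|\alpha\setminus\beta|}$, summed over the proper subsets of one segment, total $-1$. Hence $u_\alpha$ is the $m$-fold difference of
$$
\psi(\tau)=\frac{\mathbb E\big[x\prod_j(1+\tau_jz_j)\big]}{\mathbb E\prod_j(1+\tau_jz_j)}
$$
over the box $\prod_j[0,\lambda^{k_j}]$. Equivalently, it is the integral of $\partial_1\cdots\partial_m\psi$ over that box.

Let $\mathbb E_\tau$ denote expectation under the law tilted by $\prod_j(1+\tau_jz_j)$, and put $y_j=z_j/(1+\tau_jz_j)$. Then
$$
\psi(\tau+\delta)=\frac{\mathbb E_\tau\big[x\prod_j(1+\delta_jy_j)\big]}{\mathbb E_\tau\prod_j(1+\delta_jy_j)} .
$$
The coefficient of $\delta_1\cdots\delta_m$ is a signed sum of products of moments. Its terms are indexed by the ordered partitions of $\{1,\dots,m\}$ whose first part may be empty. There are at most $(m+1)^m$ terms, each at most $(1-\lambda)^{-m}$ in absolute value. Therefore
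$$
|u_\alpha|\le\lambda^{|\alpha|}\Big(\frac{m+1}{1-\lambda}\Big)^m. \tag{14}
$$

**Step 3: When $u_\alpha$ vanishes.** Each segment projects to a walk in $G$. Erasing backtracks leaves a non-backtracking walk with the same ends, possibly a single vertex, which we call its *spine*. The variable $z_j$ is the product of the signs of the two end nodes and the signs $\xi_f$ along the spine.

If $\psi$ does not depend on some $\tau_j$, then $u_\alpha=0$. So $u_\alpha\ne0$ requires all of the following.

1. *No edge of $G$ is traversed exactly once by the spines.* Otherwise some $z_j$ is a uniform sign, independent of $x$ and the other $z_{j'}$.
2. *The union of the spines is connected and contains $o$.* Otherwise the $z_j$ belonging to a component that misses $o$ are independent of $x$ and the remaining $z_{j'}$, and their factors cancel in $\psi$.
3. *Every free cycle has length at least $g$.* A shorter closed walk has a trivial spine. Then $z_j=1$, and its factor cancels.

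**Step 4: Counting.** Let $m_2$ be the number of nodes of degree at least three, other than 1 and 2. Counting segment ends gives $3m_2\le2m_1$. The number of nodes of $\alpha$ other than 1 and 2 is therefore
$$
|\alpha|-m_1+m_2\le|\alpha|-m_1/3 .
$$

Choose $\eta\in(0,1)$ with $\gamma_1:=\gamma'(1+\eta)^2<1$. Take $c$ small and $K_0$ large, so that Lemma 7 applies. For given $m_0$ and $m_1$, a graph $\alpha$ with $u_\alpha\ne0$ is specified by the following choices.

- The lengths $k_j$ of the segments and $t_j\le k_j$ of their spines: at most $(D+1)^{2m}$ ways. Put $t=\sum_jt_j$.
- The spines: at most $(CD)^{3m}(1+\eta)^{2t}(L-1)^{t/2}$ ways, by Lemma 7 and Step 3.
- The projected walks with these spines: at most $(2\sqrt{L-1})^{|\alpha|}(L-1)^{-t/2}$ ways, by Lemma 5(a) in the universal cover.
- The coincidences among the segment ends and nodes 1 and 2: at most $(2m+2)^{2m}$ ways.
- The nodes over each vertex visited: at most $N^{|\alpha|-m_1/3}$ ways.

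The two powers of $L-1$ involving $t$ cancel. Multiply by (13) and the square of (14), and use $m\le D$ and $t\le|\alpha|$. The factor per edge is at most $2\sqrt{L-1}\,d'\lambda^2(1+\eta)^2=\gamma_1$. Since $|\alpha|\ge m_0g$ by Step 3,
$$
\sum_{|\alpha|\le D}u_\alpha^2\,\mathbb E[p^\alpha]\le\sum_{m_0\ge0}\big\{(CD)^9\gamma_1^{\,g}\big\}^{m_0}\sum_{m_1\ge1}\big\{(CD)^9N^{-1/3}\big\}^{m_1}.
$$
We have $g\ge c_2\log K$, $D\le K^c$ and $N\ge K^9$. For $c$ small and $K_0$ large, the first bracket is at most $1/2$ and the second is at most $N^{-1/4}/8$. This proves (12).

**Step 5: Conclusion.** Since $p_e\le2d/N$ and $D/N$ is small, $\prod_{e\in\alpha}(1-p_e)^{-1}\le2$ for $|\alpha|\le D$. Lemma 6 and (12) give
$$
\big|\mathbb E[s_is_j\hat H_{ij}]\big|\le N^{-1/8}\big(\mathbb E\hat H_{ij}^2\big)^{1/2}\qquad\text{whenever }i\ne j\text{ and }b_i=b_j .
$$
We have $v_b=N^{-1/2}\sum_{i:b_i=b}s_ie_i$. Apply the Cauchy–Schwarz inequality separately to the at most $JN^2$ off-diagonal terms and the $n=JN$ diagonal terms. This gives
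$$
\frac1J\sum_b\mathbb E\,[v_b^T\hat Hv_b]\le\frac{N^{-1/8}\sqrt{JN^2}+\sqrt{JN}}{JN}\,\sqrt{2J}\le3N^{-1/8}\le3n^{-1/9},
$$
which is (2). ∎
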